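\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\IA}{\mathrm{IA}}
\newcommand{\PLL}{\mathrm{PLL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\comm}{\kw{comm}}
\newcommand{\expt}{\kw{exp}}
\newcommand{\acc}{\kw{acc}}
\newcommand{\vart}{\kw{var}}
\newcommand{\nat}{\kw{nat}}
\newcommand{\llam}{\lambda^{\circ}}
\newcommand{\letin}[2]{\kw{let}\ #1\ \kw{in}\ #2}
\newcommand{\newin}[2]{\kw{new}\ #1\ \kw{in}\ #2}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\Vis}{\mathsf{Vis}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\app}{\mathbin{\bullet}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\boldemph}[1]{\emph{\textbf{#1}}}

\begin{document}
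\title{Full abstraction for linear state passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider Idealized Algol and its state-passing translation, due to O'Hearn and
Reynolds, into a predicative polymorphic linear $\lambda$-calculus. Full abstraction
results for this account of local variables have been confined to second-order types.

Our first result is a domain-theoretic model of the linear calculus that is fully
abstract for Idealized Algol at all types. Its polymorphic functions preserve binary
relations and a further kind of invariant, called a scoping, which is derived from the
operational explanation of visibility and bracketing. The definition of the model does
not mention traces, but every Algol type turns out to denote exactly the deterministic
sets of complete, visible and well-bracketed traces. From this we deduce that the
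translation itself is fully abstract at all types: contexts of the linear calculus
separate no more Algol terms than Algol contexts do.
\end{abstract}

\section{Introduction}

A procedure has no access to the local variables of its caller, except through its
arguments. Explaining this fact is one of the oldest problems in denotational semantics.
Reynolds~\cite{Rey81} and Oles~\cite{Ole82} let the meaning of a type depend on a
\emph{world}, the current set of states. Meyer and Sieber~\cite{MS88} showed that
procedures must also preserve invariants of the local state, and O'Hearn and
Tennent~\cite{OT95} recognised this requirement as relational parametricity. O'Hearn and
Reynolds~\cite{OR00} then added linearity, which prevents a procedure from restoring an
earlier state. They presented the resulting theory as a translation from Idealized Algol
($\IA$) into a polymorphic linear $\lambda$-calculus ($\PLL$), in which
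\[
\comm^*(\alpha)=\alpha\multimap\alpha,\qquad
(\theta\to\theta')^*(\alpha)=
\forall\beta.\,\theta^*(\alpha\otimes\beta)\to\theta'^*(\alpha\otimes\beta).
\]

The test of such an explanation is full abstraction. O'Hearn and Reynolds established it
for closed terms of second-order type, and Sieber~\cite{Sie96} for the second-order subset
of a related language. To the best of our knowledge, two questions have remained open
since. Is the translation fully abstract at all types? Is there a parametric model of
state transformers that is fully abstract for $\IA$ at all types? The fully abstract game
model of $\IA$~\cite{AM97} answers neither. It takes interaction sequences and their rules
as primitive, and it does not account for contexts written in $\PLL$, which can
instantiate, split and rearrange the state.

In this paper we answer both questions positively, starting from an idea of Jaber and
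Murawski~\cite{JM21}. They explain the game-semantic rules of \emph{visibility} and
\emph{bracketing} as invariants of a running context. Their transition systems carry the
set of visible names and the top continuation in the configuration, and contexts from a
suitably restricted language are shown to respect them. Together with a definability
argument driven by a clock, this determines what contexts of one language can observe
about terms of another.

We attach the set of visible names to the \emph{state} instead. A \emph{scoping} of a
world assigns sets of names to states. A call may enlarge the set, and a return must
restore the set present at the matching call. Thanks to linearity, all $\PLL$ terms
respect all scopings, so we may demand the same of the polymorphic functions in a model.
Conversely, we can run such a function in a world consisting of a clock, and let the
scoping map each time to the questions then visible. The function is then forced to obey
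visibility and bracketing.

We obtain a model $\sem{-}$ of $\PLL$ such that, for $\IA$ terms
$\Gamma\vdash M_1,M_2:\theta$ of any type,
\[
M_1\lesssim^{\IA}M_2
\quad\text{iff}\quad \sem{M_1^*}\sqsubseteq\sem{M_2^*}
\quad\text{iff}\quad M_1\lesssim^{\PLL}M_2 .
\]
Here $\lesssim^{\IA}$ tests the terms with $\IA$ contexts, and $\lesssim^{\PLL}$ tests
their translations with $\PLL$ contexts. Neither language is extended. Along the way we
calculate the meaning of every Algol type at every world (Theorem~\ref{thm:rep}).

\section{IA and PLL}\label{sec:lang}

We recall the two languages and the translation of~\cite{OR00}, up to notation and the
choice of arithmetic primitives.

\paragraph{Syntax of $\IA$}
Base types are $b::=\comm\mid\expt\mid\acc$ (commands, expressions, acceptors), and types
are $\theta::=b\mid\theta\times\theta\mid\theta\to\theta$. We put $\vart=\acc\times\expt$.
Terms are those of the call-by-name simply typed $\lambda$-calculus with pairs, together
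with numerals $n:\expt$, $\kw{skip}:\comm$ and the following operators.
\[\begin{array}{l@{\qquad}l@{\qquad}l}
\kw{succ},\kw{pred}:(\expt)\,\expt & {;}:(\comm,b)\,b & \kw{ifz}:(\expt,b,b)\,b\\
{:=}:(\acc,\expt)\,\comm & \kw{byvalue}:(\expt\to\comm)\,\acc & \kw{new}:(\vart\to b)\,b\\
\kw{Y}:(\theta\to\theta)\,\theta
\end{array}\]
Expressions may have side effects. We write $\newin{x}{M}$ for $\kw{new}(\lambda x.M)$ and
$\Omega$ for $\kw{Y}(\lambda x.x)$, and we omit the projections out of $\vart$.

\paragraph{Syntax of $\PLL$}
State types $\kappa$ and types $A$ are given by
\[
\kappa::=\alpha\mid\nat\mid I\mid\kappa\otimes\kappa,\qquad
A::=\kappa\mid A\multimap A\mid A\to A\mid A\with A\mid{!A}\mid\forall\alpha.A.
\]
Quantifiers are instantiated with state types only. Judgments $\Gamma;\Delta\vdash t:A$
have unrestricted variables $\Gamma$ and linear variables $\Delta$, as in~\cite{Bar96}.
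There are abstraction and application for $\multimap$ (written $\llam$), for $\to$ and for
$\forall$; pairs and projections for $\with$; and $*$, $t\otimes u$, $!u$ with their
$\kw{let}$ eliminators. In addition there are numerals,
$\kw{succ},\kw{pred}:\nat\multimap\nat$, $\kw{copy}:\nat\multimap{!\nat}$, a conditional
$\kw{ifz}$, and $\kw{Y}u:A$ for $u:A\to A$. The argument of $!$, of $\kw{Y}$ and of a
function of type $A\to A'$ must have empty $\Delta$. The components of a pair share
$\Delta$, and so do the two branches of $\kw{ifz}$. Otherwise $\Delta$ is split between
subterms.

\begin{figure}[t]
\[\begin{array}{rcl}
(\lambda x.M)^*_\alpha&=&\Lambda\beta.\lambda x.\,
   M^*_{\alpha\otimes\beta}\{e\,y/y\}_{y\in\Gamma}\\
(MN)^*&=&M^*[I]\,N^*\qquad\qquad (\kw{Y}M)^*\;=\;\kw{Y}(M^*[I])\\
n^*&=&\llam s.\,s\otimes n\qquad\qquad\ \ \kw{skip}^*\;=\;\llam s.\,s\\
(\kw{op}\,M)^*&=&\llam s.\,\letin{s'\otimes n=M^*s}{s'\otimes\kw{op}\,n}
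   \qquad(\kw{op}=\kw{succ},\kw{pred})\\
(M;N)^*&=&\llam(s\otimes q).\,N^*(M^*s\otimes q)\\
(\kw{ifz}\,M\,N_1\,N_2)^*&=&\llam(s\otimes q).\,\letin{s'\otimes n=M^*s}
   {\kw{ifz}\ n\ (N_1^*(s'\otimes q))\ (N_2^*(s'\otimes q))}\\
(M:=N)^*&=&\llam s.\,M^*(N^*s)\\
(\kw{byvalue}\,M)^*&=&\llam(s\otimes n).\,
   \letin{!m=\kw{copy}\,n}{M^*[I]\,(\llam s'.\,s'\otimes m)\,s}\\
(\kw{new}\,M)^*&=&\llam(s\otimes q).\,
   \kw{let}\ s'\otimes n\otimes a=M^*[\nat]\,\langle\mathit{put},\mathit{get}\rangle\,
   (s\otimes0\otimes q)\ \kw{in}\\
&&\qquad\letin{!m=\kw{copy}\,n}{s'\otimes a}\\
\mathit{put}&=&\llam(s\otimes n\otimes n').\,\letin{!m=\kw{copy}\,n}{s\otimes n'}\\
\mathit{get}&=&\llam(s\otimes n).\,\letin{!m=\kw{copy}\,n}{s\otimes m\otimes m}
\end{array}\]
\caption{The translation. It is homomorphic on variables, pairs and projections.}
\label{fig:tr}
\end{figure}

\paragraph{Translation}
We suppress the associativity and unit isomorphisms of $\otimes$. Let
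$(\mathit{in}_b,\mathit{out}_b)$ be $(I,I)$, $(I,\nat)$, $(\nat,I)$ for
$b=\comm,\expt,\acc$ respectively. Then
$b^*(\kappa)=\kappa\otimes\mathit{in}_b\multimap\kappa\otimes\mathit{out}_b$, products are
translated by $\with$, and procedure types as in the Introduction. The \emph{expansion}
$e:\theta^*(\kappa)\to\theta^*(\kappa\otimes\kappa')$ passes $\kappa'$ along unchanged at
base types, acts componentwise at products, and is given by
$e\,p=\Lambda\beta.\,p[\kappa'\otimes\beta]$ at procedure types. Figure~\ref{fig:tr} maps
$\Gamma\vdash M:\theta$ to $\Gamma^*(\alpha);\cdot\vdash M^*_\alpha:\theta^*(\alpha)$.

\paragraph{Contextual testing}
We fix the outcome of programs using the \emph{plain} model, which imposes no
parametricity. A \boldemph{world} is a set of hereditarily finite sets. Thus worlds are
countable, and closed under products and finite lists. Given worlds for its variables, a
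state type determines a world $W$, with $\N$ for $\nat$, a singleton $1$ for $I$ and the
product for $\otimes$. It denotes the flat cpo $W_\bot$. The constructors
$\multimap,\to,\with,!$ denote strict continuous functions, continuous functions, products
and lifting, and $\forall$ denotes the product over all worlds. Terms denote continuous
functions, strict in each linear variable, by the usual clauses. In particular,
$a\otimes a'$ is $\bot$ if either component is, and $\kw{Y}$ is the least fixed point.

A closed $\PLL$ term of type $I$ \emph{terminates} if it does not denote $\bot$. A closed
$\IA$ term $M:\comm$ terminates if $M^*_I\,{*}$ does, that is, if its state transformer is
defined on the empty store.

\begin{definition}[Contextual Approximation]
Let $\Gamma\vdash M_1,M_2:\theta$.
\begin{itemize}
\item $M_1\lesssim^{\IA}M_2$ holds if, for every $\IA$ context $C$ yielding closed
commands, termination of $C[M_1]$ implies termination of $C[M_2]$.
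\item $M_1\lesssim^{\PLL}M_2$ holds if, for every $\PLL$ context $C$ yielding closed terms
of type $I$, termination of $C[M_1^*]$ implies termination of $C[M_2^*]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:easy}
$M_1\lesssim^{\PLL}M_2$ implies $M_1\lesssim^{\IA}M_2$.
\end{lemma}
\begin{proof}
Translate an $\IA$ context $C$, replacing the substitution in the clause for $\lambda$ by
the redex $(\Lambda\alpha.\lambda\vec y.\lambda x.-)[\alpha\otimes\beta]\,(e\,\vec y)\,x$.
This gives a context $C'$ such that $C'[M^*]$ and $C[M]^*$ have the same denotation. The
required test is $(\Lambda\alpha.C')[I]\,{*}$. \qed
\end{proof}

\section{Scoped parametricity}\label{sec:model}

We now cut down the interpretation of $\forall$ using two kinds of invariants. The first
is taken from~\cite{OR00}. A \boldemph{relation} $R:W\leftrightarrow W'$ is a subset of
$W_\bot\times W'_\bot$ containing $(\bot,\bot)$, and
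$R\otimes S=\{(w\otimes x,w'\otimes x')\mid w\,R\,w',\ x\,S\,x'\}$. The second refers to
\emph{names}, which we take to be natural numbers. Throughout, $U$ and $V$ range over
finite sets of names.

\begin{definition}
A \boldemph{scoping} of a world $W$ is a pair $\rho=(U,r)$, where
$r:W\rightharpoonup\mathcal{P}(U)$. We call $r(w)$ the \emph{scope} of $w$. The trivial
scoping $1_W$ has $U=\emptyset$ and $r$ total. We put
$(U,r)\otimes(U',r')=(U\cup U',r'')$, where $r''(w,x)=r(w)\cup r'(x)$ if
$U\cap U'=\emptyset$, and $r''$ is nowhere defined otherwise.
\end{definition}
Intuitively, the state owns the names in $U$ and records which of them are visible.

By induction on $A$ we define a cpo $\sem{A}\vec W$, a relation $\sem{A}\vec R$, and
predicates $\sem{A}\vec\rho\,(V,U)\subseteq\sem{A}\vec W$. Here $\vec W,\vec R,\vec\rho$
interpret the type variables, $V$ is the set of visible names, and $U$ is the set of names
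owned by the value.

\paragraph{Domains}
These are as in the plain model, except that $\sem{\forall\alpha.A}\vec W$ consists of the
\boldemph{uniform} families $(p_X)_X$. These are the families such that
\[
(p_X,p_{X'})\in\sem{A}(\Id_{\vec W},S)\qquad\text{and}\qquad
p_X\in\sem{A}(1_{\vec W},\rho)(V,\emptyset)
\]
for all $S:X\leftrightarrow X'$, all scopings $\rho$ of $X$, and all $V$.

\paragraph{Relations}
At state types we use $\vec R$, identities and $\otimes$. Functions are related if they
map related arguments to related results, and pairs are related componentwise. At $!A$ we
relate $\bot$ to $\bot$, and liftings of related elements. Families $p,p'$ are related if
$(p_X,p'_{X'})\in\sem{A}(\vec R,S)$ for all $S:X\leftrightarrow X'$.

\paragraph{Predicates}
A state type $\kappa$ receives a scoping $(U_\kappa,r_\kappa)$ built from $\vec\rho$,
trivial scopings and $\otimes$. We abbreviate $\sem{A}\vec\rho\,(V,U)$ to $A(V,U)$, and put
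$\Box A(V)=\bigcap_{V'\supseteq V}A(V',\emptyset)$.
\[\begin{array}{rcl}
\kappa(V,U)&=&\{\bot\}\cup\{w\mid U=U_\kappa,\ r_\kappa(w)=V\cap U\}\\
(A\multimap A')(V,U)&=&\{f\mid f\,a\in A'(V,U\cup U')\text{ if }U'\cap U=\emptyset
   \text{ and }a\in A(V,U')\}\\
(A\to A')(V,U)&=&\{f\mid f\,a\in A'(V,U)\text{ if }a\in\Box A(V)\}\\
(A\with A')(V,U)&=&A(V,U)\times A'(V,U)\\
(!A)(V,U)&=&\{\bot\}\cup\{\mathrm{lift}(a)\mid U=\emptyset,\ a\in\Box A(V)\}\\
(\forall\alpha.A)(V,U)&=&\{p\mid p_X\in\sem{A}(\vec\rho,\rho)(V,U)
   \text{ for all $X$ and scopings $\rho$ of $X$}\}
\end{array}\]
A state satisfies its predicate only for particular $V$, whereas a reusable value must go
on satisfying it as $V$ grows. This is consistent because a reusable value cannot capture
a linear variable. Ownership ensures that changing the scope of one part of the state does
not invalidate another part.

\begin{lemma}[Fundamental Lemma]\label{lem:fund}
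\begin{enumerate}
\item Each $\sem{A}\vec W$ is a pointed cpo. The relations and predicates contain the
least element and are closed under directed suprema. All three commute with substitution
of state types.
\item $\sem{A}\Id_{\vec W}$ is the identity. The predicate $\sem{A}1_{\vec W}(V,U)$ is the
whole cpo if $U=\emptyset$, and $\{\bot\}$ otherwise.
\item The usual clauses give every $\Gamma;\Delta\vdash t:A$ a denotation $\sem{t}$, which
maps related environments to related results. If each $x:A_x$ in $\Gamma$ has a value in
$\Box A_x(V)$, and each $y:A_y$ in $\Delta$ has a value in $A_y(V,U_y)$ with the $U_y$
pairwise disjoint, then the result lies in $A(V,\bigcup_yU_y)$.
\item A closed term $t:I$ terminates iff $\sem{t}\neq\bot$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{apx:fund}. For an $\IA$ type $\theta$ we write $\sem{\theta}$
for $\sem{\theta^*(\alpha)}$.

\section{Traces}\label{sec:traces}

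In this section we calculate $\sem{\theta}W$. Relations will show that a uniform function
communicates with its argument by sequential calls and replies. Scopings will then impose
visibility and bracketing on this dialogue.

\subsection{Actions and traces}

Each $\IA$ type has a set of \boldemph{actions}. An action is a question or an answer, and
belongs to O or to P. At a base type $b$, the elements of $\mathit{in}_b$ are
\emph{initial} O-questions, the elements of $\mathit{out}_b$ are P-answers, and every
question \emph{enables} every answer. At $\theta\times\theta'$ we take the disjoint union.
At $\theta\to\theta'$ we take the disjoint union with O and P exchanged in $\theta$. Its
initial actions are those of $\theta'$, and they also enable the initial actions of
$\theta$.

A \emph{justified sequence} is an alternating sequence of actions that starts with an
initial one, in which each position $i>1$ points to an earlier position $j(i)$, its
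\emph{justifier}, holding an enabling action. We put $j(1)=1$.

\begin{definition}
Let $\ch(0)=\emptyset$ and $\ch(i)=\{i\}\cup\ch(j(i)-1)$. Let $\Vis(i)$ be the set of
positions in $\ch(i)$ that hold questions. A position $i>1$ is \boldemph{legal} if
\begin{itemize}
\item $j(i)\in\Vis(i-1)$ (visibility), and
\item $j(i)=\max\Vis(i-1)$ when $i$ holds an answer (bracketing).
\end{itemize}
A \boldemph{trace} is a justified sequence in which all positions $i>1$ are legal and the
last action answers the first. We write $\Tr(\theta)$ for the set of traces of $\theta$.
\end{definition}
The recursion for $\Vis$ is the call-by-name form of the one in~\cite{JM21}, and traces
are the single-threaded complete plays of~\cite{AM97}. Note that
\begin{equation}\label{eq:vis}
k\in\ch(i)\quad\text{implies}\quad\Vis(k)=\Vis(i)\cap[1,k].
\end{equation}
If all positions up to $i$ are legal, then $\max\Vis(i)$ is the last unanswered question,
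and $\Vis(i)$ is empty if there is none. This follows by induction, since after a legal
answer to $j$ the unanswered questions are those that were unanswered at $j-1$. Hence each
question in a trace is answered exactly once, and no trace is a proper prefix of another.

\subsection{Protocols and relations}

A \boldemph{protocol} $\cA$ is a prefix-free set of nonempty words of even length, with
hereditarily finite letters. An example is $\Tr(\theta)$, with pointers counted as part of
the letters. Odd positions belong to O and even ones to P. \emph{Round} $i$ consists of
positions $2i-1$ and $2i$. A \emph{$W$-word} is a word of $\cA$ in which each letter
carries a state from $W$. A \boldemph{strategy} is a set of $W$-words, any two of which
first differ at an O-position. Strategies form a pointed cpo $\Str(\cA,W)$ under
inclusion.

Given protocols $\cA$ and $\cB$, consider concatenations of \emph{blocks}
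\[
m\ \ (k_1,a_1)\ a_1'\ \cdots\ (k_n,a_n)\ a_n'\ \ m'\qquad(n\ge0).
\]
The \emph{outer} letters $m,m'$ come from $\cB$. In a \emph{call} $(k,a)$ and its
\emph{reply} $a'$, the letters $a,a'$ come from $\cA$, and the \emph{link} $k$ is $0$ or
the round number of an earlier reply. The \emph{branch} of this reply is the branch of the
reply in round $k$ (empty if $k=0$) followed by $a\,a'$. Thus calls are O-letters of a
branch. A \boldemph{thread} is the branch of a reply to which no call is linked. Every
call and reply lies on some thread. The protocol $\cA\Rightarrow\cB$ consists of the words
whose outer part is in $\cB$ and whose threads are all in $\cA$.

Each O-position other than $1$ lies in the same threads, or in the outer part, as its
predecessor. This has the following consequence for any P-position $2i$ of such a word.
\begin{quote}
\textbf{(Cut)} In a thread, the first position $\ge2i$ is a call and the last position
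$<2i$ is a reply, if they exist. In the outer part both exist; the former belongs to P and
the latter to O.
\end{quote}

\begin{definition}
Let $\sigma\in\Str(\cA\Rightarrow\cB,W)$ and $d\in\Str(\cA,W\times X)$. An
\boldemph{interaction} of $\sigma$ with $d$ is a word of $\sigma$ with added $X$-states,
such that the two letters of each round have the same $X$-state and all threads are in
$d$. We write $\sigma\app d$ for the set of outer parts of interactions.
\end{definition}
Two interactions cannot first differ at a P-position, since $\sigma$ is a strategy, nor at
a reply, since $d$ is one. So $\sigma\app d$ is a strategy. It is continuous in $d$,
because an interaction has finitely many threads.

For a $W$-word $s$ of $\cA\Rightarrow\cB$, let $s^\sharp$ be the $(W\times\N)$-word in
which both letters of round $i$ carry the \emph{clock} $i$. Let $d_s$ be its set of
threads and $t_s$ its outer part. The clock of a call determines the reply, so $d_s$ is a
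strategy.

\begin{lemma}[Clock]\label{lem:clock}
$t_s\in\sigma\app d_s$ iff $s\in\sigma$.
\end{lemma}
\begin{proof}
If $s\in\sigma$ then $s^\sharp$ is an interaction. Conversely, consider an interaction
with $d_s$ whose outer part is $t_s$. It starts with clock $1$, its P-letters keep the
clock, and its later O-letters increase it by one. So round $i$ has clock $i$. A letter
occurring in $t_s$ or $d_s$ is determined by its clock and its player in $s$. The link of
a call is the clock of the preceding reply in its thread, or $0$. Hence the interaction is
$s^\sharp$. \qed
\end{proof}

For $R:W\leftrightarrow W'$, let $D_R=\{w\in W\mid\exists w'\in W'_\bot.\ w\,R\,w'\}$ and
$L_R=\{w\in W\mid w\,R\,\bot\}$. Two letters with states \emph{match} if the letters are
equal and the states are related. A word is \emph{within} a set if all its states belong
to that set.

\begin{definition}
Let $\sigma\in\Str(\cA,W)$ and $\sigma'\in\Str(\cA,W')$. We write $\sigma\sim_R\sigma'$ if
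the following hold for all $s\in\sigma$, and (R1)--(R3) also hold with $\sigma,\sigma'$
exchanged and $R^{\mathrm{op}}$ in place of $R$.
\begin{description}
\item[(R1)] The first state of $s$ outside $D_R$, if any, is at an O-position.
\item[(R2)] If $s$ is within $D_R$, its last state in $L_R$, if any, is at a P-position.
\item[(R3)] If $s$ is within $D_R\setminus L_R$, every choice of letters matching its
O-letters can be completed to a word of $\sigma'$ that matches $s$ throughout.
\item[(R4)] If $s$ is within $D_R$ and $s'\in\sigma'$ is within $D_{R^{\mathrm{op}}}$,
their first mismatch, if any, is at an O-position.
\end{description}
\end{definition}

\begin{proposition}\label{prop:fun}
\begin{enumerate}
\item For strategies on $\cA\Rightarrow\cB$, we have $\sigma\sim_R\sigma'$ iff, for all
$S$, $d\sim_{R\otimes S}d'$ implies $\sigma\app d\sim_{R\otimes S}\sigma'\app d'$.
\item The map $\sigma\mapsto(\sigma\app-)$ is an order isomorphism from
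$\Str(\cA\Rightarrow\cB,W)$ onto the families of continuous maps
$p_X:\Str(\cA,W\times X)\to\Str(\cB,W\times X)$ that preserve $\sim_{\Id_W\otimes S}$ for
all $S$.
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{apx:fun}. Its main step extracts an interaction from $p$ by
making the argument write a log into the state.

\subsection{Visibility and bracketing from scopings}

A word $s$ of $\Tr(\theta)\Rightarrow\Tr(\theta')$ determines a justified sequence $|s|$
of $\theta\to\theta'$. Pointers are inherited from the branches and the outer part, and
calls with link $0$ point to position $1$. We say that $s$ is \emph{P-legal} if all
P-positions of $|s|$ are legal.

\begin{lemma}\label{lem:proj}
The map $s\mapsto|s|$ is a bijection from the P-legal words onto $\Tr(\theta\to\theta')$.
It preserves the position at which two words first differ.
\end{lemma}
This is proved in Appendix~\ref{apx:proj}. From now on we identify P-legal words with
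traces.

\begin{definition}
Let $\rho=(U,r)$ be a scoping of $W$. Position $i$ of a justified sequence with states
$w_1,w_2,\ldots$ \boldemph{respects} $\rho$ if $r(w_i)$ and $r(w_{j(i)})$ are defined and
$r(w_i)\supseteq r(w_{j(i)})$, with equality when $i$ holds an answer. Otherwise it
\emph{fails}. A strategy on $\Tr(\theta)$ is \boldemph{$\rho$-safe at $V$} if, in each of
its words with $r(w_1)=V\cap U$, the first failing position, if any, belongs to O.
\end{definition}

We say that $\sigma\in\Str(\Tr(\theta)\Rightarrow\Tr(\theta'),W)$ \emph{preserves $\rho$
at $V$} if the following holds for every scoping $\rho'$ of every world $X$: whenever $d$
is $(\rho\otimes\rho')$-safe at all $V'\supseteq V$, the strategy $\sigma\app d$ is
$(\rho\otimes\rho')$-safe at $V$.

\begin{lemma}[Scoping]\label{lem:scope}
\begin{enumerate}
\item If $\sigma$ consists of traces, then it preserves $\rho$ at $V$ iff it is
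$\rho$-safe at $V$.
\item If $\sigma$ preserves $1_W$ at $\{1\}$, then it consists of traces.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\rho=(U,r)$, $\rho'=(U',r')$ and $U''=U\cup U'$.

\emph{Safety implies preservation.} If $U$ and $U'$ overlap, every strategy is
$(\rho\otimes\rho')$-safe. Otherwise a position respects $\rho\otimes\rho'$ iff it
respects both factors. Take an interaction whose first state has scope $V\cap U''$, and
let $i$ be its first failing position. It suffices to show that $i$ is an outer
O-position.

Suppose that $i$ belongs to P. It respects $\rho$, because $\sigma$ is safe. Let $r'_m$ be
the scope of the $X$-state at position $m$. P does not change that state, so
$r'_i=r'_{i-1}$. For the same reason, each O-position $m$ with $1<m<i$ satisfies
$r'_m\supseteq r'_{j(m)}=r'_{j(m)-1}$, with equality if $m$ holds an answer. As we descend
$\ch(i-1)$, the scope therefore decreases, and it is constant until the first question is
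reached. Since $i$ is legal, it respects $\rho'$ as well, a contradiction.

Suppose that $i$ is a reply. The first call of its thread does not fail, so its scope $Q$
satisfies $V\cap U''\subseteq Q\subseteq U''$. Then $Q=(V\cup Q)\cap U''$, and the thread
contradicts the safety of $d$ at $V\cup Q$.

\emph{A test.} Suppose that $s\in\sigma$ and $\rho'$ is a scoping of $\N$ such that the
first state of $s^\sharp$ has scope $V\cap U''$, and the failing positions of $s^\sharp$
are exactly those from some P-position $2i$ onwards. Then $\sigma$ does not preserve
$\rho$ at $V$. Indeed, let $V'\supseteq V$, and take a thread whose first call has scope
$V'\cap U''$. That call fails neither in the thread nor in $s^\sharp$, and the other
positions have the same justifiers in both. By (Cut), the first failure in the thread is a
call. So $d_s$ is safe at $V'$. But $t_s\in\sigma\app d_s$, and by (Cut) its first failure
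belongs to P.

\emph{Preservation implies safety.} If $s\in\sigma$ violates safety at position $2i$, apply
the test with $U'=\emptyset$ and $r'(n)$ defined exactly for $1\le n\le i$.

\emph{Part 2.} Let $2i$ be the first illegal P-position of some $s\in\sigma$. Use the
positions of $s$ as the names $U'$, and put
\[
r'(n)=\Vis(2n-1)\quad\text{for }1\le n\le i,\qquad\text{undefined otherwise.}
\]
The first state has scope $\{1\}$, and all positions after $2i$ fail. The O-positions
before $2i$ respect $\rho'$, by the recursion defining $\Vis$. At a P-position $m\le2i$,
the scopes compared are $\Vis(m-1)$ and $\Vis(j(m))$, and $j(m)=\max\Vis(j(m))$.
By~\eqref{eq:vis}, the inclusion holds iff $j(m)\in\Vis(m-1)$, and equality holds iff
$j(m)=\max\Vis(m-1)$. So $m$ respects $\rho'$ iff it is legal, and the test applies. \qed
\end{proof}

\begin{example}
At type $(\comm\to\comm)\to\comm$, suppose that P calls its argument at position $2$ and O
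runs the parameter at $3$. Next P calls the argument again at $4$, and O runs the new
parameter at $5$. The scoping above gives $\{1,3\}$ to position $3$ and $\{1,3,5\}$ to
position $5$. P cannot alter the clock, so position $6$ has scope $\{1,3,5\}$ too. Hence P
may answer $5$ at this point, but not $3$.
\end{example}

\subsection{Representation}

For a strategy $d$ over $W$, let $d\up X$ consist of its words with $X$-states added in
all ways that are constant on each round.

\begin{theorem}[Representation]\label{thm:rep}
For all $\IA$ types $\theta$ and worlds $W$, there are order isomorphisms
$\sem{\theta}W\cong\Str(\Tr(\theta),W)$ under which
\begin{enumerate}
\item the relation $\sem{\theta}R$ is $\sim_R$;
\item the predicate $\sem{\theta}\rho\,(V,\emptyset)$ is $\rho$-safety at $V$;
\item application $p_X\,d$ is $p\app d$, and expansion by $X$ is $d\mapsto d\up X$.
\end{enumerate}
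\end{theorem}
\begin{proof}
By induction on $\theta$. At a base type, a strict map $c$ is a set of one-round traces
$(q,w)(a,v)$ in which $(q,w)$ determines $(a,v)$. Items 2 and 3 restate the definitions.
For item 1, if $c$ and $c'$ are related then (R1)--(R4) follow by applying them to $w$ and
a partner $w'$, with $w'=\bot$ for (R2). Conversely, assume $c\sim_Rc'$ and $w\,R\,w'$. If
both results are defined, they are related by (R1) and (R4). If only the left one is, say
with state $v$, then $v\in D_R$ by (R1). Were $v\notin L_R$, then $w\notin L_R$ by (R2), so
$w'\ne\bot$ and the right result would be defined by (R3). Hence $v\,R\,\bot$. The
remaining cases are symmetric or trivial.

At a product, the set of traces is a disjoint union and everything is componentwise.

At $\theta\to\theta'$, the induction hypothesis and Proposition~\ref{prop:fun}(2) identify
the families satisfying the relational half of uniformity with strategies $\sigma$ on
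$\Tr(\theta)\Rightarrow\Tr(\theta')$. The predicate at $(V,\emptyset)$ unfolds to
``$\sigma$ preserves $\rho$ at $V$''. Every strategy of traces is $1_W$-safe. So, by
Lemma~\ref{lem:scope}, the other half of uniformity holds iff $\sigma$ consists of traces,
and Lemma~\ref{lem:proj} gives the isomorphism. Item 1 follows from
Proposition~\ref{prop:fun}(1), and item 2 from Lemma~\ref{lem:scope}(1). For expansion,
note that $(\sigma\up X)\app d=\sigma\app d$ for $d$ over $W\times X\times Y$. \qed
\end{proof}

\section{IA[IA] and PLL[IA]}\label{sec:fa}

We can now compare the two kinds of testing. We write $\sem{M_1^*}\sqsubseteq\sem{M_2^*}$
if the inequality holds at all worlds and in all environments.

\begin{theorem}[Soundness]\label{thm:sound}
If $\sem{M_1^*}\sqsubseteq\sem{M_2^*}$ then $M_1\lesssim^{\PLL}M_2$.
\end{theorem}
\begin{proof}
Every $\PLL$ construct denotes a monotone operation, so
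$\sem{C[M_1^*]}\sqsubseteq\sem{C[M_2^*]}$. Apply Lemma~\ref{lem:fund}(4). \qed
\end{proof}

For the converse we must realise strategies in $\IA$. A term
$z_1,\ldots,z_m:\vart\vdash M:\theta$ \boldemph{defines}
$\sigma\in\Str(\Tr(\theta),\N^m)$ if, for every $X$, it denotes $\sigma\up X$ at the world
$\N^m\times X$ when each $z_i$ is bound to the variable accessing the $i$th component.

\begin{lemma}[Definability]\label{lem:def}
Every finite $\sigma\in\Str(\Tr(\theta),\N^m)$ is defined by an $\IA$ term.
\end{lemma}
The term keeps a code of the history in a local variable and branches on it. The proof is
in Appendix~\ref{apx:def}.

\begin{theorem}[Completeness]\label{thm:compl}
If $M_1\lesssim^{\IA}M_2$ then $\sem{M_1^*}\sqsubseteq\sem{M_2^*}$.
\end{theorem}
\begin{proof}
Suppose that the inequality fails at a world $W$. We may assume that $\Gamma$ is nonempty,
adding a dummy identifier if necessary. Let $N_i:\theta'$ abstract $M_i$ over $\Gamma$, and
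let $\sigma_i$ be its denotation at the world $1$. We recover $\sem{M_i^*}$ at $W$ from
$\sigma_i$ by instantiating the first quantifier with $W$ and the others with $1$. So
there is a trace $s\in\sigma_1\setminus\sigma_2$.

Let $s'$ be $s$ enclosed between the question and the answer of $\comm$, with the first
action of $s$ pointing to that question. Apart from a shift, this changes $\Vis$ only by
adding the new first position at the former P-positions of $s$. Hence
$s'\in\Tr(\theta'\to\comm)$. By Lemma~\ref{lem:def}, some closed term $T$ defines
$\{s'\}$. Then $TN_i$ denotes $\{s'\}\app\sigma_i$, which is nonempty iff $s\in\sigma_i$.
Thus $TN_1$ terminates and $TN_2$ does not. \qed
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:compl} and Lemma~\ref{lem:easy} form a cycle of
implications.

\begin{corollary}[Full Abstraction]
For all $\IA$ terms $\Gamma\vdash M_1,M_2:\theta$, we have $M_1\lesssim^{\IA}M_2$ iff
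$\sem{M_1^*}\sqsubseteq\sem{M_2^*}$ iff $M_1\lesssim^{\PLL}M_2$.
\end{corollary}

\begin{example}[Save and restore]
Let $F=\lambda c.\,\newin{y}{(y:=x;\,x:=1;\,c;\,x:=y)}$, and consider the third-order term
\[
M=\lambda p^{(\comm\to\comm)\to\comm}.\ \newin{x}{(p\,F;\ \kw{ifz}\ x\ \Omega\ \kw{skip})}.
\]
The property $x=0$ does not hold while $c$ runs, and $c$ may call $F$ again. Scope the
values of $x$ using one name $a$, with $r(0)=\emptyset$ and $r(n)=\{a\}$ for $n>0$. Then
$F$ calls $c$ in the largest scope and returns in the scope in which it was called, so it
is safe at every $V$. By the uniformity of $p$, the command $p\,F$ is safe at $\emptyset$,
and therefore ends with $x=0$ if it ends at all. Hence $M$ is equivalent to
$\lambda p.\,\Omega$ in all $\IA$ and $\PLL$ contexts.
\end{example}

\section{Concluding remarks}

\paragraph{Expressiveness}
Theorem~\ref{thm:rep} applies to all $\PLL$ terms, not only to translations. A strategy is
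the directed union of its finite subsets. So, by Lemma~\ref{lem:def}, every closed $\PLL$
term of type $\theta^*(I)$ denotes a directed supremum of denotations of $\IA$ terms.

\paragraph{Richer polymorphism}
As in~\cite{OR00}, our quantifiers range over state types. The proof of
Proposition~\ref{prop:fun} depends on this, because it copies states into a log. We make
no claim about impredicative targets such as Lily~\cite{BPR00}.

\paragraph{Other variants of Algol}
Lemma~\ref{lem:def} uses side effects in expressions. Our results do not cover passive
expressions, nor the second translation of~\cite{OR00}, which concerns syntactic control
of interference.

\section{Related Work}

The closest work is that of O'Hearn and Reynolds~\cite{OR00}. The languages, the
translation and the use of strict binary relations to express irreversibility are theirs.
They represent first-order types by resumptions, and the counters and logs in our
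Proposition~\ref{prop:fun} develop that analysis. Sieber's model~\cite{Sie96} uses
locations and a large class of logical relations. Reddy and Dunphy~\cite{RD12} enrich
worlds with monoids of state transformations. Recent work on possible-world models of
references still aims at full abstraction at first-order types~\cite{RKLM26}.

O'Hearn and Riecke~\cite{OR94} gave a fully abstract translation of an idealized Algol
into a different target, an ML-like language with a parallel conditional.
M{\o}gelberg and Staton~\cite{MS14} proved full completeness of linear state passing for
call-by-value effects. Their translation uses one fixed state type, so locality is not
expressed through polymorphism.

From Jaber and Murawski~\cite{JM21} we take the treatment of visibility and bracketing as
invariants carried by configurations, the comparison of testing languages through traces,
and the use of a clock to select actions. Visibility, bracketing and the projection of
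plays go back to Hyland and Ong~\cite{HO00}, and Appendix~\ref{apx:proj} is a version of
their projection arguments. Complete plays and definability by recording the history are
due to Abramsky and McCusker~\cite{AM97}. Plays with explicit states were used by
Ong~\cite{Ong02}, and the links in $\cA\Rightarrow\cB$ resemble the backtracking
exponential of~\cite{HHM07}.

Among operational techniques, Pitts~\cite{Pit96} characterised Algol equivalence by a
logical relation on terms. Dreyer, Neis and Birkedal~\cite{DNB12} capture consequences of
bracketing and first-order store through public transitions and backtracking in Kripke
worlds. Scopings play a comparable role, but they select the elements of a denotational
model. The splitting of ownership at $\otimes$ and $\multimap$ follows the usual resource
interpretation of linear types, as in~\cite{AFM07}.

\appendix

\section{Additional material for Section~\ref{sec:model}}\label{apx:fund}

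\subsection{Proof of Lemma~\ref{lem:fund}}

Parts 1 and 2 are proved by induction on $A$. Substitution under $\forall$ uses the fact
that state types send identity relations to identities and trivial scopings to trivial
scopings. The relation at $\forall$ contains the identity by uniformity, and is contained
in it by taking $S=\Id$.

Consider the predicates in part 2. If $U\neq\emptyset$, a function in the predicate sends
every argument to $\bot$ (take $U'=\emptyset$), and a family has only $\bot$ components
(take $\rho$ trivial). If $U=\emptyset$, the condition at $\multimap$ is automatic for
$U'=\emptyset$ and holds by strictness for $U'\ne\emptyset$. The condition at $\forall$ is
part of uniformity. The other cases are immediate.

The assertions of part 3 are proved together, by induction on the typing derivation. For
$\Lambda\alpha.t$, part 2 shows that any environment is related to itself by the identity
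relations, and satisfies the predicates for trivial scopings with all $U_y$ empty. The
induction hypothesis for $t$ then says that the resulting family is uniform. Type
application uses part 1.

For relations, the only case that needs comment is $\letin{x\otimes y=t}{u}$. Related
values of $t$ have the form $a\otimes b$ and $a'\otimes b'$ with related components. As
$u$ is strict in $x$ and $y$, the results are $\sem{u}(a,b)$ and $\sem{u}(a',b')$, which
are related.

For predicates, the rules for variables, $\multimap$, $\with$, $\forall$ and
$\to$-abstraction follow directly from the definitions. The other rules are handled as
follows.
\begin{itemize}
\item We have $\Box A(V)\subseteq\Box A(V')$ for $V\subseteq V'$. So the hypothesis on
$\Gamma$ persists as $V$ grows, and a term with empty $\Delta$ has its value in
$\Box A(V)$. This covers $!u$ and $\to$-application.
\item For $\kw{Y}u$, the same remark shows that $\sem{u}$ maps $\Box A(V)$ into itself.
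This set contains $\bot$ and is closed under directed suprema.
\item Non-$\bot$ values $a\in\kappa(V,U_1)$ and $b\in\kappa'(V,U_2)$ have $U_1=U_\kappa$
and $U_2=U_{\kappa'}$. These sets are disjoint, so $(a,b)$ has scope $V\cap(U_1\cup U_2)$.
\item If $(a,b)\in(\kappa\otimes\kappa')(V,U)$, its scope is defined. So $U$ is the
disjoint union of $U_\kappa$ and $U_{\kappa'}$, with $a\in\kappa(V,U_\kappa)$ and
$b\in\kappa'(V,U_{\kappa'})$. The induction hypothesis applies to the body of the
$\kw{let}$.
\item A non-$\bot$ value of type $I$, $\nat$ or $!A$ satisfies its predicate only for
$U=\emptyset$, and at $I$ and $\nat$ it does so for all $V$. This covers their eliminators
and the constants.
\end{itemize}
An eliminator applied to $\bot$ returns $\bot$, which satisfies every predicate.

For part 4, relate the plain model to ours at the same worlds. Use equality at state
types, the relational clauses at $\multimap,\to,\with,!$, and the componentwise relation
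at $\forall$. These relations contain $(\bot,\bot)$ and are closed under directed suprema.
The two models interpret terms by the same clauses, so by induction the two denotations of
any term are related. At type $I$ they are equal. \qed

\section{Additional material for Section~\ref{sec:traces}}

\subsection{Proof of Proposition~\ref{prop:fun}}\label{apx:fun}

Write $D$ and $L$ for $D_{R\otimes S}$ and $L_{R\otimes S}$. Then $D=D_R\times D_S$ and
$L=(L_R\times D_S)\cup(D_R\times L_S)$. We use two remarks.

First, (R1)--(R3) hold trivially for a word within $L$.

Second, (R3) can be applied \emph{round by round}, with each O-letter chosen after the
previous P-letter is known. To obtain the next P-letter, complete the choices made so far
arbitrarily and apply (R3). Since $\sigma'$ is a strategy, the resulting word extends the
prefix already built. At the end we have a word of $\sigma'$, by prefix-freeness.

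\subsubsection*{Part 1, left to right}
Let $\sigma\sim_R\sigma'$ and $d\sim_{R\otimes S}d'$. Let $\hat s$ be an interaction of
$\sigma$ with $d$, with outer part $t$. By symmetry it suffices to check (R1)--(R4) for
$t$.

(R1) The first state of $\hat s$ outside $D$ is not at a P-position, by (R1) for $\sigma$
and because P keeps the $X$-state. It is not at a reply, by (R1) for a thread through that
reply. So it is at an outer O-position. This proves (R1), and shows that $\hat s$ is
within $D$ if $t$ is.

(R2) Let $\hat s$ be within $D$. If an O-position has its $X$-state in $L_S$, so does the
next position. If it has its $W$-state in $L_R$, so does a later position, by (R2) for
$\sigma$. Hence the last state in $L$ is not at an O-position. It is not at a call either,
by (R2) for $d$. So it is at an outer P-position. This proves (R2), and shows that
$\hat s$ is within $D\setminus L$ if $t$ is.

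(R3) Build a word matching $\hat s$ from left to right. The outer O-letters are given. At
a P-position, use (R3) for $\sigma$ round by round, and keep the $X'$-state. At a reply,
use (R3) for $d$ round by round, on any thread through that reply. Each branch built is
then a prefix of a word of $d'$, and each thread is a word of $d'$ by prefix-freeness. The
result is an interaction of $\sigma'$ with $d'$.

(R4) Let $\hat s'$ be an interaction of $\sigma'$ with $d'$, with outer part $t'$. If
$t,t'$ are within the respective domains, then so are $\hat s,\hat s'$. Their first
mismatch is not at a P-position, by (R4) for $\sigma$. It is not at a reply, by (R4) for
threads through that reply. So it is at an outer O-position.

\subsubsection*{Part 1, right to left}
Again it suffices to check (R1)--(R4) for $s\in\sigma$. All relations $S$ below are on
$\N$, and implicitly contain $(\bot,\bot)$.

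(R1) Suppose that the first state of $s$ outside $D_R$ is at position $2i$. Let
$S=\{(n,\bot)\mid n\le i\}$. Then $L=D$, and the states of $s^\sharp$ outside $D$ are
those at positions $\ge2i$. By (Cut), $d_s\sim_{R\otimes S}\emptyset$, while
$t_s\in\sigma\app d_s$ violates (R1).

(R2) and (R3) Let $s$ be within $D_R$. Suppose that its last state in $L_R$ is at position
$2i-1$, or that there is none, in which case put $i=0$. For each round $n>i$, choose
$w'_n\in W'$ related to the state of its O-letter. If $i=0$, use the choice given in (R3).
Let
\[
S=\Id\cup\{(n,\bot)\mid n<i\}\cup(\{\bot\}\times\N).
\]
Then $s^\sharp$ is within $D$, and its states in $L$ are those at positions $<2i$. Let
$d'$ consist of all words that match a thread of $s^\sharp$ lying at positions $\ge2i$,
and whose reply with clock $n$ has state $(w'_n,n)$. The clock of a call determines the
reply, so $d'$ is a strategy.

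We have $d_s\sim_{R\otimes S}d'$. Condition (R1) is trivial, (R2) follows from (Cut), and
(R3) holds by construction. For (R4), matching calls have the same clock, and so have
matching replies. The converse conditions hold by the first remark.

If $i>0$, then $t_s$ violates (R2) by (Cut), a contradiction. If $i=0$, then (R3) gives
$t'\in\sigma'\app d'$ that matches $t_s$ and has O-states $(w'_n,n)$. Apply the proof of
Lemma~\ref{lem:clock} with the $W$- and $W'$-states erased. It shows that the interaction
producing $t'$ has the letters and clocks of $s^\sharp$. Each of its letters lies in $t'$
or in a word of $d'$. So the underlying word of $\sigma'$ matches $s$ and has the chosen
O-states.

(R4) Suppose that $s$ and $s'$ are within the respective domains and first mismatch at
position $2i$. Let
\[
S=\{(n,n)\mid n\le i\}\cup(\N\times\{\bot\})\cup(\{\bot\}\times\N).
\]
By the first remark, $d_s\sim_{R\otimes S}d_{s'}$ reduces to (R4). Suppose that two
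threads match up to and including a call. That call has the same clock $n\le i$ in both.
It also has the same link, since the preceding clocks agree. So $s$ and $s'$ match at
position $2n$. Hence $n<i$, and the replies match too.

On the other hand, $t_s$ and $t_{s'}$ match before position $2i$. By (Cut), their next
letters belong to P. These letters do not match, because either both are at position $2i$
or one has a clock above $i$. This contradicts (R4) for the results.

\subsubsection*{Part 2}
We have $\sigma\sim_{\Id}\sigma$, so by part 1 the maps $\sigma\app-$ form a family of the
stated kind. By Lemma~\ref{lem:clock}, we obtain an order embedding. To show that it is
onto, fix a family $p$. Functions on $X$ act on words by renaming states.
\begin{quote}
\textbf{(Transport)} If $f:X\to X'$ and $d,d'$ are strategies with $f(d)\subseteq d'$,
then $f(p_Xd)\subseteq p_{X'}d'$.
\end{quote}
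Indeed, let $S$ be the graph of $f$ together with $\{\bot\}\times X'_\bot$. Then $D$ is
everything, $L$ is empty, and the converse conditions are trivial. We have
$d\sim_{\Id\otimes S}d'$: condition (R3) is the inclusion, and (R4) holds because $d'$ is
a strategy. Condition (R3) for the results is the claim.

Define $g,g_i:\N\to\N\times\{0,1\}$ by $g(n)=(n,0)$, and by $g_i(n)=(n,0)$ for $n\le i$
and $g_i(n)=(n,1)$ for $n>i$. Put $\sigma=\{s\mid t_s\in p_\N d_s\}$.

\paragraph{$\sigma$ is a strategy}
Suppose that $s,s'\in\sigma$ first differ at position $2i$. The argument just given for
(R4) shows that $g(d_s)\cup g_i(d_{s'})$ is a strategy, and that $g(t_s)$ and
$g_i(t_{s'})$ first differ at a P-position. By (Transport), these two words belong to one
strategy, a contradiction.

\paragraph{$\sigma\app d\subseteq p_Xd$}
Given an interaction over $s\in\sigma$, let $f:\N\to X$ send each round number to the
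$X$-state of that round. Then $f(d_s)\subseteq d$, so the outer part $f(t_s)$ is in $p_Xd$.

\paragraph{$p_Xd\subseteq\sigma\app d$}
Let $t\in p_Xd$. We proceed in four steps.

\emph{Step 1: logging.} An \emph{entry} is a pair of a tag and an element of $X$. A tag is
either a number (a \emph{marker}) or a triple $(k,a,a')$, where $k\in\N$ and $a,a'$ are
letters of $\cA$ with $W$-states. Let $Y$ be the world of nonempty lists of entries, called
\emph{logs}. Let $f:Y\to X$ return the $X$-component of the last entry.

Let $d^+$ consist of the $(W\times Y)$-words $u$ with $f(u)\in d$ in which, in each round,
the P-log is the O-log extended by one entry with tag $(k,a,a')$. Here $a,a'$ are the
letters of that round, and $k$ is the length of the preceding P-log in $u$, or $0$ in the
first round. This is a strategy because $d$ is.

Take $S=\{(f(y),y)\mid y\in Y\}\cup(\{\bot\}\times Y_\bot)$. Then
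$d\sim_{\Id\otimes S}d^+$. Condition (R3) holds by construction, (R4) holds because $d$ is
a strategy, and the rest are trivial. Using (R3) round by round on the results, we obtain
$t^+\in p_Yd^+$ with $f(t^+)=t$, whose $i$th O-log is the preceding P-log (empty for $i=1$)
extended by one entry with marker $i$. Let $\ell$ be the final log of $t^+$, and $n$ its
length.

\emph{Step 2: every log is a prefix of $\ell$.} Let $Z$ be the set of logs that are not
prefixes of $\ell$. It is closed under extension. Let $d^-$ consist of the words of $d^+$
that avoid $Z$, and take $S=\Id\cup(Z\times\{\bot\})\cup(\{\bot\}\times Y_\bot)$. Then
$d^+\sim_{\Id\otimes S}d^-$. Condition (R2) holds by closure under extension, (R3) by the
definition of $d^-$, and (R4) because $d^-\subseteq d^+$.

By (R2) for the results, a last log of $t^+$ in $Z$ would be at a P-position. It is not
the final log, so it would be followed by an extension of itself, which is absurd. Hence
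$t^+$ avoids $Z$, and $t^+\in p_Yd^-$ by (R3).

Replace each log in $d^-$ and $t^+$ by its length, which we call the clock. This is
injective on prefixes of $\ell$, so we get a strategy $d^\circ$. By (Transport), we also
get a word $t^\circ\in p_\N d^\circ$.

\emph{Step 3: the log is in causal order.} We claim that, for $1\le m\le n$, one of the
following holds.
\begin{description}
\item[(a)] In some word of $d^\circ$, the first clock $\ge m$ is at a P-position.
\item[(b)] In $t^\circ$, the first clock $\ge m$ is at an O-position.
\end{description}
Suppose that (a) fails. Then $g(d^\circ)\cup g_{m-1}(d^\circ)$ is a strategy. For if $g(u)$
and $g_{m-1}(u')$ agree up to and including an O-letter, all clocks so far are below $m$.
So $u$ and $u'$ have the same next letter, and its clock is below $m$ too. By (Transport),
$g(t^\circ)$ and $g_{m-1}(t^\circ)$ lie in one strategy. They first differ at the first
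clock $\ge m$, which exists since the last clock is $n$. This gives (b).

In case (a), the clock in question is exactly $m$. So entry $m$ has a tag $(k,a,a')$ with
$k<m$, and either $k=0$ or entry $k$ also has a triple. In case (b), the clock is again
exactly $m$, and entry $m$ has the marker of that O-letter.

Let $c_i$ be the clock of the $i$th O-letter of $t^\circ$. Entry $c_i$ has marker $i$, so
(b) holds for $m=c_i$ at this very letter. Thus $1=c_1<c_2<\cdots$, and these are all the
entries with markers. The $i$th P-letter of $t^\circ$ has clock $c_{i+1}-1$, or $n$ if it
is the last.

\emph{Step 4: reading off an interaction.} Define a $W$-word $s$ with $n$ rounds, letting
entry $m$ supply positions $2m-2$ and $2m-1$. A triple $(k,a,a')$ supplies the call
$(k,a)$ and the reply $a'$. Marker $i$ supplies the $(i-1)$th P-letter of $t$, absent for
$i=1$, and its $i$th O-letter. Position $2n$ holds the last letter of $t$. By Step 3, the
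links are well formed and $t_s=t^\circ$.

Each word of $d^\circ$ is a branch of $s^\sharp$, as we see by following the links back
from its last round. By (a), every reply lies on such a word. A reply to which no call is
linked must be last on that word, so all threads are in $d^\circ$. Any other branch is a
proper prefix of a thread, and so is not in $d^\circ$, because $\cA$ is prefix-free.

Hence $s$ is a word of $\cA\Rightarrow\cB$ with $d_s=d^\circ$, and therefore $s\in\sigma$.
Giving round $m$ the $X$-component of entry $m$ yields an interaction of $\sigma$ with $d$
whose outer part is $t$. \qed

\subsection{Proof of Lemma~\ref{lem:proj}}\label{apx:proj}

Partition the positions of a trace of $\theta\to\theta'$ into \emph{classes}. The outer
class holds the actions of $\theta'$. Each other class consists of an occurrence of an
initial action of $\theta$ and the positions hereditarily justified by it. By induction on
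positions, $\ch(i)$ lies in the class of $i$ for each P-position $i$, and hence, by
visibility, $i+1$ lies in that class too.

For use in Appendix~\ref{apx:def}, we consider one more kind of set. Suppose that
$\theta'$ is a base type and $o>1$ is an O-question with $\Vis(o)=\{1,o\}$. Let $c_o$ be
the union of the rounds whose O-position $i$ has $o\in\Vis(i)$. When restricting to $c_o$,
we redirect to $o$ all pointers to position $1$.

\begin{lemma}\label{lem:restrict}
Let $c$ be a class or a set $c_o$. In the restriction of the trace to $c$, all positions
after the first are legal, and the last action answers the first.
\end{lemma}
\begin{proof}
Let $Z$ be the player O for a class, and P for $c_o$. We have the following.
\begin{description}
\item[(i)] A $Z$-position $i>1$ is in $c$ iff $i-1$ is.
\item[(ii)] If $i\ne\min c$ and $j(i)>1$, then $i\in c$ iff $j(i)\in c$.
\end{description}
Only (ii) for $c_o$ needs comment. For O-positions it follows from the recursion for
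$\Vis$. For a P-position $i$, we have $\Vis(j(i))=\Vis(i-1)\cap[1,j(i)]$
by~\eqref{eq:vis}. Moreover, if $o\in\Vis(i-1)$ then $o$ is its second element, so
$j(i)\ge o$. Note also that an answer is in $c$ iff its question is, and that the
restriction alternates by (i).

Let $\Vis_c$ be computed in the restriction, keeping the original position numbers. For
$i\in c$ not belonging to $Z$, properties (i) and (ii) show that the recursions for $\Vis$
and $\Vis_c$ take the same steps within $c$. So $\Vis_c(i)=\Vis(i)\cap c$. This gives
visibility at the $Z$-positions of $c$, including the redirected ones.

Let $F(i)$ be $\Vis_c$ of the last position of $c$ that is $\le i$, or $\emptyset$ if there
is none. We claim that, if $i$ is a $Z$-position or $i\notin c$, then
$F(k)\subseteq F(i)$ for all $k\in\ch(i)$. We use induction on $i$. Let $j=j(i)$. If $j=1$
there is nothing to prove. Otherwise, by (i) and (ii), $j-1$ is a $Z$-position or outside
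$c$, so it suffices to show $F(j-1)\subseteq F(i)$.
\begin{itemize}
\item If $i\in c$, then $j\in c$, and the inclusion follows from the recursion for
$\Vis_c$.
\item If $i\notin c$, then $j\notin c$. By (i) the induction hypothesis applies to $i-1$,
and $j\in\ch(i-1)$. So $F(j-1)=F(j)\subseteq F(i-1)=F(i)$.
\end{itemize}
Now let $i\in c\setminus\{\min c\}$ not belong to $Z$. Then
$j(i)\in F(j(i))\subseteq F(i-1)$, which is visibility at $i$.

An answer in $c$ responds to the last unanswered question of the trace, and hence of $c$.
This gives bracketing. Finally, $\min c$ is answered in $c$, and no legal position can
follow that answer. \qed
\end{proof}

We turn to Lemma~\ref{lem:proj}. Let $s$ be a word of
$\Tr(\theta)\Rightarrow\Tr(\theta')$. At a P-position, $\Vis$ is the same in $|s|$ as in
its branch or in the outer part, because the recursion passes from an O-position to its
predecessor. So all O-positions of $|s|$ are legal, and $|s|$ is a trace if $s$ is P-legal.

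In that case, each thread ends by answering its first call, and no question is answered
twice. Hence distinct threads are disjoint, and they are the non-outer classes of $|s|$.
The link of a call is then the round of the latest earlier reply in its class, or $0$.
Thus the prefixes of $s$ and $|s|$ of any given length determine each other.

Conversely, in any trace, O continues in the class of the preceding position, and each
class is a trace by Lemma~\ref{lem:restrict}. So these links turn the trace into a P-legal
word. \qed

\section{Additional material for Section~\ref{sec:fa}}\label{apx:def}

\subsection{Proof of Lemma~\ref{lem:def}}

Denotations commute with bijections between worlds, by Lemma~\ref{lem:fund}(3) applied to
their graphs. We may therefore reorder the components of a world. We use induction on the
maximal length of a word of $\sigma$.

\paragraph{Reduction to types $\psi\to b$}
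The following steps do not increase lengths.
\begin{itemize}
\item At $\theta_1\times\theta_2$, pair the terms $M_1,M_2$ defining the two components.
\item At $\psi\to\theta_1\times\theta_2$, likewise use
$\lambda x.\langle M_1x,M_2x\rangle$.
\item At $b$, use $M\,\kw{skip}$, where $M:\comm\to b$ defines the same traces.
\item The types $\psi\to\psi'\to\theta$ and $\psi\times\psi'\to\theta$ have the same
traces. If $M$ defines $\sigma$ at the latter, then $\lambda x.\lambda x'.M\langle
x,x'\rangle$ defines it at the former. Indeed, for $d$ over $\N^m\times X$ and $d'$ over
$\N^m\times X\times Y$, we have $(\sigma\app d)\app d'=\sigma\app\langle d\up
Y,d'\rangle$. Both sides consider words of $\sigma$ with added states that P keeps, with
$\psi$-threads in $d\up Y$ and $\psi'$-threads in $d'$.
\end{itemize}

\paragraph{Histories}
Let $\theta=\psi\to b$. A \emph{history} is an even-length prefix of a word of $\sigma$.
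Code histories injectively by numbers, with $0$ for the empty one. For $s\in\sigma$, let
$s^+$ be the $\N^{m+1}$-word in which each O-letter also carries the code of the prefix
before it, and each P-letter the code of the prefix ending with it.

A history $h$ is \emph{top-level} if its last position $j$ holds a question and
$\Vis(j-1)=\{1\}$. That question is an initial action of $\psi$. It determines an
expression $E_h[x;N_1,\ldots,N_k]$ of base type, obtained from $x:\psi$ by projections and
by applications to arguments of certain types $\delta_1,\ldots,\delta_k$.

For $1\le a\le k$, let $\tau_{h,a}$ consist of the restrictions of $s^+$ to $c_o$, where
$s\in\sigma$ extends $h$, and $o$ holds an initial action of $\delta_a$ justified by $j$.
The positions hereditarily justified by $o$ in $s$ are read as actions of $\delta_a$, and
the others as actions of $\psi$. By Lemma~\ref{lem:restrict}, these restrictions are traces
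of $\psi\to\delta_a$, and each is shorter than $s$.

The set $\tau_{h,a}$ is a strategy. Suppose that two of its words agree up to and including
an O-letter. Their codes determine the original position of each round so far, and the
whole history before this O-letter. So the two words of $\sigma$ agree up to and including
this letter and its pointer, and hence on the next letter. By induction, $\tau_{h,a}$ is
defined by a term $N_{h,a}$ in the variables $\vec z,y$.

\paragraph{The term}
Let $h$ be empty or top-level. Let $v$ be an initial question in the first case, and an
answer pointing to the end of $h$ in the second. The term $P_{h,v}$ behaves as follows.
\begin{enumerate}
\item It reads $\vec z$ and $y$, and looks for a history $h''=h'\,(v,w)\,(v',w')$, where
$w$ is the value of $\vec z$, and $h'$ is coded by $y$ and extends $h$. There is at most
one. If there is none, it diverges.
\item It writes $w'$ to $\vec z$ and the code of $h''$ to $y$.
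\item If $v'$ is an answer, it returns $v'$.
\item Otherwise it asks the question $v'$ of $E_{h''}[x;N_{h'',1}\,x,\ldots,N_{h'',k}\,x]$,
by running it, evaluating it or assigning to it. On receiving the answer $v''$, it
continues as $P_{h'',v''}$.
\end{enumerate}
At the position of $v$ we have $\Vis=\{1\}$. So in step 3 the answer $v'$ is final, and in
step 4 the history $h''$ is top-level. Since $\sigma$ is finite and $h''$ is longer than
$h$, the description unfolds to a finite nest of conditionals. A numerical answer is
stored in an auxiliary local variable so that it can be tested repeatedly. That variable
is read only directly after being written, and we ignore it.

Put $M=\lambda x.\,\newin{y}{P_{\varepsilon,v}}$, where $v$ is the initial question. For
$b=\acc$, the terms $P_{h,v}$ are commands, and $\kw{byvalue}$ is used to receive $v$ and
branch on it.

\paragraph{Correctness}
Fix $X$ and $d\in\Str(\Tr(\psi),\N^m\times X)$. We must show that $M$ maps $d$ to
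$\sigma\app d$. Its body is evaluated at $\N^m\times\N\times X$, with $x$ bound to
$d\up\N$. By Theorem~\ref{thm:rep}, a terminating run alternates between executions of
steps 1--2 and top-level questions. Each such question is witnessed by a word $u\in d\up\N$,
each of whose $\delta_a$-threads is the outer part of an interaction of $\tau_{h,a}$ with
$d\up\N$.

Given a run, insert into each such $u$ the calls and replies of these interactions, block
by block. Concatenate the results between the initial question and the final answer, and
let the initial actions of $\psi$ point to position $1$. We obtain a justified sequence
$\hat s$ whose non-outer classes are words of $d\up\N$. Each O-letter after the first is a
reply from $d\up\N$, and so keeps $y$. Each round comes from steps 1--2 or from a word of
some $\tau_{h,a}$, and so keeps the $X$-state.

We claim that after each round $y$ codes the prefix of $\hat s$ built so far, with the
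components $y$ and $X$ erased. We use induction on rounds. For steps 1--2 the claim holds
by construction. A round from $\tau_{h,a}$ is a round of some $s^+$, with $s\in\sigma$
extending $h$. It starts with the current value of $y$, so $s$ and $\hat s$ agree before
it. By the induction hypothesis, the earlier rounds of the same word of $\tau_{h,a}$ have
the same positions in $s$ and $\hat s$, and so does the last question of $h$. Hence the
round has the same actions and pointers in both sequences, and its final code is that of
the new prefix.

At the end of the run, the claim shows that $\hat s$ with these components erased is in
$\sigma$. Erasing only $y$ gives an interaction of $\sigma$ with $d$.

Conversely, take an interaction over $s\in\sigma$, and add the codes of $s^+$. A round
whose O-position has $\Vis=\{1\}$ starts with the initial question or with the answer to a
top-level question, so it is an execution of steps 1--2. Every other round lies in exactly
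one $c_o$, where $o$ is the second element of that set $\Vis$, and $o$ is justified by a
top-level question.

By property (ii) in the proof of Lemma~\ref{lem:restrict}, the argument threads of a
top-level question are the outer parts of the corresponding sets $c_o$. Every thread not
started by a top-level question lies inside a single $c_o$. Thus each $c_o$ is an
interaction of some $\tau_{h,a}$ with $d\up\N$. These interactions witness a terminating
run with the given outer part. \qed

\end{document}
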